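\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\epsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\hh}{\tilde h}

\title{A Short Proof of the Existence and Uniqueness of Semi-Waves of KPP-Fisher Equations with Free Boundaries in Almost Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liang's theorem on the existence and uniqueness of the semi-wave of the KPP-Fisher equation with a free boundary in a spatially almost periodic medium. The proof rests on two explicit comparison functions. It uses neither zero numbers nor spreading speeds.
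\end{abstract}

\noindent\textbf{Keywords.} Semi-wave; Stefan condition; KPP equation; Almost periodicity; Comparison principle\smallskip

\noindent\textbf{2020 Mathematics Subject Classification.} 35K57; 35R35; 35B15.

\section{Introduction}

The study of fronts in reaction-diffusion equations goes back to Fisher \cite{F} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For periodic media there is a general theory, see \cite{BH02,W}. For almost periodic media, Matano \cite{M} introduced a notion of traveling wave. In the KPP case, Berestycki and Nadin \cite{BN} obtained the spreading speed, and Nadin and Rossi \cite{NR} constructed fronts.

In the model of Du and Lin \cite{DuLi}, the population ends at a free boundary and traveling waves are replaced by semi-waves. These were studied in spatially periodic media in \cite{DuLia}, in time almost periodic media in \cite{LLS}, and recently for general time periodic monostable terms in \cite{DM}. The spatially almost periodic case was settled by Liang \cite{L}. Taking the existence of the wave from \cite{L}, Liang and Zhou \cite{LZ} then showed that it is the only bounded transition semi-wave.

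Our purpose is to give a simpler proof of the theorem of \cite{L}. It concerns the problem
\begin{equation}\label{eq-a}
\begin{cases}
u_t=u_{xx}+u(a(x)-u), & x<h(t),\\
u(h(t),t)=0,\quad h'(t)=-\mu u_x(h(t),t),
\end{cases}
\end{equation}
where $\mu>0$ and $a$ is a continuous almost periodic function. As in \cite{L}, $a$ is positive in the sense that $m:=\inf a>0$. We put $M:=\sup a$. The hull $H(a)$ is the closure of the translates of $a$ in the uniform norm. It is compact, and translations act on it as isometries. For $g\in H(a)$ we consider
\begin{equation}\label{eq-g}
\begin{cases}
u_t=u_{xx}+u(g(x)-u), & x<h(t),\\
u(h(t),t)=0,\quad h'(t)=-\mu u_x(h(t),t).
\end{cases}
\end{equation}
The state behind the wave is determined by the equation on the whole line,
\begin{equation}\label{eq-R}
u_t=u_{xx}+u(g(x)-u),\qquad x\in\RR .
\end{equation}

\begin{proposition}\label{steady}
If $g$ is continuous and $m\le g\le M$, then \eqref{eq-R} has a steady state $u_g^*$ with $m\le u_g^*\le M$. It is the only bounded entire solution of \eqref{eq-R} with positive infimum. The map $g\mapsto u^*_g$ is continuous from $H(a)$ into $L^\infty(\RR)$.
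\end{proposition}

We use the notion of semi-wave of \cite[Definition 1.1]{L}.

\begin{definition}\label{def}
A positive bounded entire solution $(u,h)$ of \eqref{eq-g} is an almost periodic semi-wave if the following conditions hold.
\begin{enumerate}
\item $h(\pm\infty)=\pm\infty$, and $u(x,t)=v(x-h(t),h(t))$ for some $v\in C^2((-\infty,0]\times\RR)$.
\item There is a map $f\mapsto v_f$ from $H(a)$ into $C((-\infty,0])$, continuous for locally uniform convergence, such that $v(\cdot,\tau)=v_{g(\cdot+\tau)}$ for all $\tau\in\RR$.
\end{enumerate}
\end{definition}

\begin{theorem}[Liang \cite{L}]\label{main}
Let $g\in H(a)$.
\begin{enumerate}
\item Problem \eqref{eq-g} has an almost periodic semi-wave $(\tu,\hh)$, with profile $v$, such that:
\begin{enumerate}
\item[(a)] $\tau\mapsto v(\cdot,\tau)$ is almost periodic with values in $L^\infty((-\infty,0])\cap C((-\infty,0])$;
\item[(b)] $v(\xi,\tau)-u_g^*(\xi+\tau)\to0$ as $\xi\to-\infty$, uniformly in $\tau\in\RR$. In particular the wave connects $u_g^*$ and $0$, that is, $\tu(x,t)-u_g^*(x)\to0$ as $x\to-\infty$, locally uniformly in $t$;
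\item[(c)] $\tu(\cdot,t)\to u_g^*$ as $t\to+\infty$, uniformly on $(-\infty,L]$ for every $L\in\RR$.
\end{enumerate}
\item Every almost periodic semi-wave of \eqref{eq-g} connecting $u^*_g$ and $0$ is a time translate of $(\tu,\hh)$.
\item So is every positive entire solution $(u,h)$ with $u\le u_g^*$ for which there are $\e,\delta>0$ such that $u(x,t)>\e$ whenever $t\in\RR$ and $x\le h(t)-\delta$.
\end{enumerate}
\end{theorem}

The proof in \cite{L} builds a wave from step initial data by a double limit. It bounds the speed from below by means of the spreading theorem of \cite{DuLi}, and shows by a zero number argument that the wave is maximal. It then takes the position of the front as a new time variable. A monotone ratio for the resulting nonlocal equation is used in three separate arguments, for almost periodicity, for (2) and for (3).

Here these three conclusions follow from one uniqueness statement, Proposition \ref{unique}, which makes no use of almost periodicity and also contains \cite[Theorem 2.5]{LZ}. Its proof starts from the following observation. If $(\tu,\hh)$ solves \eqref{eq-g} and $\sigma'>0$, then $w(x,t)=\sigma'(t)\tu(x,\sigma(t))$, with front $\hh(\sigma(t))$, satisfies both free boundary conditions exactly, and
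\begin{equation}\label{identity}
w_t-w_{xx}-w(g-w)=\sigma''\tu+\sigma'(\sigma'-1)(\tu_t+\tu^2).
\end{equation}
This yields upper and lower solutions of arbitrary amplitude. The lower bound for the speed comes from a second explicit function, a $\sin^2$ bump attached to the front.

Several of the underlying ideas are known. Trading amplitude for phase is due to Fife and McLeod \cite{FM}, and was used for free boundaries in \cite{DMZ}. Its combination with the strong maximum principle follows Chen \cite{C}. For time-increasing fronts and shifts in time in heterogeneous media, see \cite{MNRR,BH12,LZ}. The scaling $\lambda u(x,\lambda t)$ is familiar from \cite{BC}. In Lemma \ref{lower}, the use of Hopf's lemma on limits, and of the time intervals on which the front is slow, comes from \cite[Lemma 2.2]{L}. Deducing almost periodicity from uniqueness on the hull is classical. Beyond textbook facts on parabolic equations and almost periodic functions, we quote only the solvability of the initial value problem.

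\section{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{steady}]
The constants $m$ and $M$ are lower and upper solutions, so $u_g^*$ exists. Let $u_1,u_2$ be entire solutions with values in $[\e,K]$, and let $\Lambda'=\e\Lambda(1-\Lambda)$, $\Lambda(t_0)=K/\e$. Then $\Lambda u_2$ is an upper solution, with residual $\Lambda(\Lambda-1)u_2(u_2-\e)\ge0$. Hence $u_1\le\Lambda u_2$ for $t\ge t_0$. Letting $t_0\to-\infty$ gives $u_1\le u_2$, and equality follows by symmetry.

By uniqueness, $u_g^*(x)=u^*_{g(\cdot+x)}(0)$, and $g\mapsto u_g^*(0)$ is continuous on $H(a)$, hence uniformly continuous. Since translations are isometries, the last assertion follows.
\end{proof}

Solutions of \eqref{eq-g} are nonnegative and classical, with $h\in C^1$ and with $u,u_x$ continuous up to the front $x=h(t)$. Thus $h'\geq0$. If $u$ is positive, meaning $u>0$ for $x<h(t)$, then $h'>0$ by Hopf's lemma. We set $u=0$ for $x>h(t)$, so an inequality between positive solutions includes the inequality between their fronts.

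Let $\G$ be the set of functions $g$ with $m\le g\le M$ whose modulus of continuity is at most that of $a$. It contains $H(a)$, is stable under translation and mollification, and is compact for locally uniform convergence. Until the proof of Theorem \ref{main}, $g$ is any element of $\G$.

\begin{proposition}[{\cite[Theorem 2.11]{DDL}}]\label{cauchy}
Let $g$ also be Lipschitz continuous. Let $u_0$ be bounded and continuous on $(-\infty,h_0]$, positive for $x<h_0$ and zero at $h_0$. Then \eqref{eq-g} has a positive bounded solution for $t>0$, continuous up to $t=0$, with initial data $(u_0,h_0)$.
\end{proposition}

The next two lemmas are standard, and we recall their proofs.

\begin{lemma}\label{comp}
Let $(u_1,h_1)$ and $(u_2,h_2)$ be positive and bounded, and satisfy the free boundary conditions in \eqref{eq-g} for $t>t_0$. Let $u_1$ be a lower and $u_2$ an upper solution of the differential equation. If $h_1<h_2$ and $u_1\le u_2$ at $t=t_0$, then the same holds for all $t>t_0$.
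\end{lemma}

\begin{proof}
As long as $h_1<h_2$, the maximum principle gives $u_1<u_2$ for $x<h_1(t)$, $t>t_0$. At a first meeting of the fronts, Hopf's lemma would give $h_2'>h_1'$, which is impossible.
\end{proof}

\begin{lemma}\label{est}
Let $(u,h)$ solve \eqref{eq-g} for $t>t_0$, with $u\le K$. Then $h'(t)\le C\max\{1,(t-t_0)^{-1/2}\}$, and $h',u,u_x,u_t$ are bounded and H\"older continuous for $x\le h(t)$, $t\ge t_0+\frac12$. The constants depend only on $K,m,M,\mu$.
\end{lemma}

\begin{proof}
For $t_0<s<t_1\le s+1$, the maximum principle on $\{x<h(t),\ s<t\le t_1\}$ gives
\[
u(x,t)\le Ke^{M(t-s)}\operatorname{erf}\frac{h(t_1)-x}{2\sqrt{t-s}},\qquad\text{so}\qquad h'(t_1)\le\frac{\mu Ke^M}{\sqrt{\pi(t_1-s)}} .
\]
In the variable $\xi=x-h(t)$ we therefore have a Dirichlet problem on a half-line with bounded coefficients. The local $L^q$ estimates \cite[Chapter IV]{LSU} give H\"older bounds for $u$, $u_x$ and $h'$. Although $g$ is only continuous, $W=u/u_g^*$ solves
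\begin{equation}\label{W}
W_t=W_{xx}+2(\ln u_g^*)'\,W_x+u_g^*\,W(1-W),
\end{equation}
whose coefficients are Lipschitz. Schauder estimates in $(\xi,t)$ bound $W$ in $C^{2+\alpha,1+\alpha/2}$ for every $\alpha\in(0,1)$, and $u_t=u_g^*W_t$.
\end{proof}

Consequently, uniformly bounded sequences of solutions with coefficients in $\G$ are compact. After translation, a subsequence converges locally uniformly to a solution, together with $h'$, $u_x$ and $u_t$ (in the variable $\xi$ near the front). All limits below are taken in this way.

We now introduce the first comparison function. Put
\[
k=\sqrt m/2,\qquad \ell=\pi/(2k),\qquad \psi(\xi)=\sin^2(k\xi)\quad(0\le\xi\le2\ell).
\]
For every $c\in\RR$,
\[
c\psi'-\psi''=\Big(\frac{c^2}2+2k^2\Big)\psi-\frac12\big(c\sin k\xi-2k\cos k\xi\big)^2 ,
\]
and this is at most $\frac58m\psi$ if $|c|\le k$. Hence, \emph{if $0<\e\le m/4$ and $|y'|\le k$, then $\e\psi(y(t)-x)$ is a lower solution in the strip $0<y(t)-x<2\ell$, and it vanishes on both sides of the strip.}

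\begin{lemma}\label{lower}
Given $K,\gamma,\delta>0$, there is $\e>0$, independent of $g$, with the following property. If $(u,h)$ is a positive solution of \eqref{eq-g} for $t>t_0-1$, with $u\le K$ and $u(h(t_0)-\delta,t_0)\ge\gamma$, then
\begin{equation}\label{nd}
h'(t)\ge\e,\qquad u(x,t)\ge\e\,\psi(\min\{h(t)-x,\ell\})
\end{equation}
for $t\ge t_0$ and $h(t_0)-\ell\le x\le h(t)$.
\end{lemma}

\begin{proof}
We first claim that for any $\gamma',\delta'>0$ there is $\e'=\e'(K,\gamma',\delta')>0$ such that, at every time $t\ge t_0$ at which $h'(t)\ge\gamma'$ or $u(h(t)-\delta',t)\ge\gamma'$, we have $h'(t)\ge\e'$ and
\begin{equation}\label{bump}
u(x,t)\ge\e'\psi(h(t)-x)\quad\text{for }0\le h(t)-x\le2\ell .
\end{equation}
Otherwise take counterexamples with $\e'\to0$, move $(h(t),t)$ to the origin and pass to the limit. The limit is not identically zero at time $0$. By the strong maximum principle and Hopf's lemma, it is then positive for $x<0$ and has negative slope at $x=0$. Since the convergence holds in $C^1([-2\ell,0])$, this is a contradiction.

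Apply the claim with $\gamma'=\min\{\gamma,k\}$ and $\delta'=\delta$, taking $\e'\le m/4$. Then \eqref{bump} holds at $t_0$ and whenever $h'\ge k$. Any other time $t>t_0$ is the end of an interval $(s,t]$ on which $h'<k$, with \eqref{bump} true at time $s$. On that interval the right side of \eqref{bump} is a lower solution. So \eqref{bump} holds for all $t\ge t_0$.

In particular $u(h(t)-\ell,t)\ge\e'$ for all $t\geq t_0$, and a second use of the claim bounds $h'$ from below. Finally, let $h(t_0)-\ell\le x\le h(t)-\ell$, and choose $s\in[t_0,t]$ with $h(s)=x+\ell$. The stationary lower solution $\e'\psi(h(s)-\cdot)$ stays below $u$ after time $s$, so $u(x,t)\ge\e'$.
\end{proof}

Call a bounded entire solution \emph{nondegenerate} if, for some $\e>0$, it satisfies \eqref{nd} for all $t\in\RR$ and $x\le h(t)$. Letting $t_0\to-\infty$ in Lemma \ref{lower} along a suitable sequence, we see that a positive bounded entire solution is nondegenerate as soon as
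\begin{equation}\label{N}
\limsup_{t\to-\infty}u(h(t)-\delta,t)>0\quad\text{for some }\delta>0 .
\end{equation}
Indeed, we first get $h'\ge\e$ on $\RR$, and hence $h(t_0)\to-\infty$.

\begin{lemma}\label{behind}
For nondegenerate solutions, $|u-u_g^*|+|u_t|\to0$ as $h(t)-x\to+\infty$. The convergence is uniform over all $g$ and all solutions with given $\e$ and a given upper bound.
\end{lemma}

\begin{proof}
Take such solutions $(u_n,h_n)$, with coefficients $g_n$, and points with $h_n(t_n)-x_n\to+\infty$. Along a subsequence, $u_n(\cdot+x_n,\cdot+t_n)$ and $u_{g_n}^*(\cdot+x_n)$ converge to bounded entire solutions of the same equation \eqref{eq-R}, both with positive infimum. By Proposition \ref{steady}, the two limits are equal and stationary.
\end{proof}

\begin{lemma}\label{exist}
For every $g$ there is a nondegenerate solution $(\tu,\hh)$, with $\tu\le M$ and $\e$ independent of $g$, such that for some $\kappa>0$
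\begin{equation}\label{kappa}
\tu_t\ge0\quad\text{and}\quad\tu_t+\tu^2\ge\kappa\tu\qquad\text{for }x<\hh(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_n\to g$ be mollifications of $g$, and let $\phi(x)=\frac m2\tanh(-kx)$ for $x\le0$. Since $\phi''\ge-\frac m2\phi$, the function $\phi(\cdot+n)$ is a stationary lower solution on $x<-n$. Let $(u_n,h_n)$ be the solution with coefficient $g_n$ and initial data $(\phi(\cdot+n),-n)$. Then $\phi(\cdot+n)\le u_n\le M$, and Lemma \ref{comp} gives $u_n(\cdot,t+s)\ge u_n(\cdot,t)$ for $s>0$.

By Lemma \ref{est}, $h_n(1)\le-n+C$, so $u_n(h_n(1)-C-1,1)\ge\phi(-1)$. Thus Lemma \ref{lower} applies with $t_0=1$ and with $\e$ independent of $n$ and $g$. For large $n$ define $t_n$ by $h_n(t_n)=0$. The upper bound on $h_n'$ gives $t_n\to+\infty$. A limit of $(u_n(\cdot,\cdot+t_n),h_n(\cdot+t_n))$ is a nondegenerate solution $(\tu,\hh)$ with $\tu_t\ge0$.

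On the front, $\tu_t=-\hh'\tu_x=(\hh')^2/\mu\ge\e^2/\mu$. By Lemma \ref{est} there is $r\in(0,\ell)$ such that $\tu_t\ge\e^2/(2\mu)$ within distance $r$ behind the front. Further behind, $\tu\ge\e\psi(r)$. So we can take $\kappa=\min\{\e^2/(2\mu M),\e\psi(r)\}$.
\end{proof}

Fix this solution. The identity \eqref{identity} shows that a factor $\lambda$ in the remote past costs only a time shift $\kappa^{-1}\ln\lambda$.

\begin{lemma}\label{trade}
Let $(u,h)$ be a positive bounded entire solution of \eqref{eq-g}. Let $\lambda\ge1$, $t_n\to-\infty$ and $b_n\to b\in[-\infty,+\infty]$.
\begin{enumerate}
\item If $u(\cdot,t_n)\le\lambda\tu(\cdot,t_n+b_n)$ for all $n$, then $b\ne-\infty$. If $b$ is finite, then $u(\cdot,t)\le\tu(\cdot,t+b+\kappa^{-1}\ln\lambda)$ for all $t$.
\item If $u(\cdot,t_n)\ge\lambda^{-1}\tu(\cdot,t_n+b_n)$ for all $n$, then $b\ne+\infty$. If $b$ is finite, then $u(\cdot,t)\ge\tu(\cdot,t+b-\kappa^{-1}\ln\lambda)$ for all $t$.
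\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=\lambda$ in case (1) and $\nu=\lambda^{-1}$ in case (2). For $t\ge t_n$ let
\[
\sigma_n(t)=t_n+b_n+\kappa^{-1}\ln\big(1+\nu(e^{\kappa(t-t_n)}-1)\big).
\]
Then $\sigma_n'(t_n)=\nu$ and $\sigma_n''=\kappa\sigma_n'(1-\sigma_n')$. Moreover $\sigma_n'>0$, and $\sigma_n'-1$ has the sign of $\nu-1$. For $w_n=\sigma_n'(t)\tu(x,\sigma_n(t))$, the right side of \eqref{identity} equals
\[
\sigma_n'(\sigma_n'-1)(\tu_t+\tu^2-\kappa\tu).
\]
By \eqref{kappa}, $w_n$ is an upper solution in case (1) and a lower solution in case (2). Lemma \ref{comp} gives $u\le w_n$, respectively $u\ge w_n$, for $t\ge t_n$. (If the fronts coincide at $t_n$, first replace $b_n$ by $b_n+\eta$, respectively $b_n-\eta$, and then let $\eta\downarrow0$.)

Now fix $t$ and let $n\to\infty$. Then $\sigma_n'(t)\to1$ and $\sigma_n(t)\to t+b+\kappa^{-1}\ln\nu$, which proves the inequalities. The excluded values of $b$ would make $h(t)$ infinite.
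\end{proof}

\begin{proposition}\label{unique}
Every positive bounded entire solution $(u,h)$ of \eqref{eq-g} satisfying \eqref{N} is a time translate of $(\tu,\hh)$.
\end{proposition}

\begin{proof}
Both solutions are nondegenerate. Take a common constant $\e$ in \eqref{nd} and a common upper bound $K$. Define $b_n$ by $\hh(-n+b_n)=h(-n)$. Since $\hh$ advances by at least $\ell$ in time $\ell/\e$, \eqref{nd} gives
\[
\frac\e K\,\tu(\cdot,-n+b_n-\ell/\e)\le u(\cdot,-n)\le\frac K\e\,\tu(\cdot,-n+b_n+\ell/\e).
\]
By Lemma \ref{trade}, applied along a subsequence, there are real numbers $A\le B$ with
\[
\tu(\cdot,t+A)\le u(\cdot,t)\le\tu(\cdot,t+B)\qquad\text{for all }t\in\RR .
\]
Take the largest such $A$ and the smallest such $B$, and suppose that $A<B$.

The two outer fronts are at least $\e(B-A)$ apart. So one of the two ordered pairs
\[
(u_1,u_2)=\big(u,\ \tu(\cdot,\cdot+B)\big)\qquad\text{or}\qquad(u_1,u_2)=\big(\tu(\cdot,\cdot+A),\ u\big)
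\]
has fronts with $h_2(t_n)-h_1(t_n)\ge\e(B-A)/2$ along a sequence $t_n\to-\infty$. We claim that, for some $\eta\in(0,1)$ and along a subsequence,
\begin{equation}\label{gain}
u_1(\cdot,t_n)\le e^{\kappa\eta/2}\,u_2(\cdot,t_n-\eta).
\end{equation}

By Lemma \ref{behind}, \eqref{nd} and the upper bound on $h_2'$, there is $R$ such that $|\partial_tu_2|\le\frac\kappa2u_2$ for $x\le h_1(t_n)-R$ and $t_n-1\le t\le t_n$. Since $u_1\le u_2$, this gives \eqref{gain} for $x\le h_1(t_n)-R$ and every $\eta\in(0,1)$.

For the remaining interval $I_n=[h_1(t_n)-R,h_1(t_n)]$, move $(h_1(t_n),t_n)$ to the origin and pass to the limit; note that $h_2-h_1$ is bounded. Behind the limit of $h_1$, the limit of $u_2-u_1$ is a nonnegative solution of a linear parabolic equation. It is positive at the origin by \eqref{nd}. By the strong maximum principle it is positive on $[-R,0]$ at time $0$. Hence $u_2(\cdot,t_n)-u_1(\cdot,t_n)$ has a positive lower bound on $I_n$, independent of large $n$. As $u_2$ is Lipschitz in $t$, \eqref{gain} holds on $I_n$ for a small $\eta$. This proves the claim.

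Now apply Lemma \ref{trade} to \eqref{gain}, with $\lambda=e^{\kappa\eta/2}$. For the first pair, part (1) allows us to replace $B$ by $B-\eta/2$. For the second pair, part (2) at the times $t_n-\eta$ allows us to replace $A$ by $A+\eta/2$. Either contradicts the choice of $A$ and $B$. Hence $A=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $g\in H(a)$, normalize the solution of Lemma \ref{exist} by $\hh(0)=0$, and let $v_g$ be the restriction of $\tu(\cdot,0)$ to $(-\infty,0]$. If $\tau=\hh(t)$, moving $(\tau,t)$ to the origin gives a normalized nondegenerate solution with coefficient $g(\cdot+\tau)$. By Proposition \ref{unique},
\[
\tu(x,t)=v(x-\hh(t),\hh(t)),\qquad\text{where }v(\cdot,\tau):=v_{g(\cdot+\tau)} .
\]
If $g_n\to g$ in $H(a)$, every limit of the normalized solutions for $g_n$ satisfies \eqref{nd}, and so is the normalized solution for $g$. Thus $v_{g_n}\to v_g$ locally uniformly. By Lemma \ref{behind} and Proposition \ref{steady}, the convergence is uniform on $(-\infty,0]$. This gives Definition \ref{def}(2). It also gives (1a), because $\tau\mapsto g(\cdot+\tau)$ is almost periodic. Properties (1b) and (1c) follow from Lemma \ref{behind} and $\hh'\geq\e$.

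To complete (1), we check that $v\in C^2$. With $W$ as in \eqref{W}, we have $\hh'=-\mu u_g^*(\hh)W_x(\hh,t)$. By the proof of Lemma \ref{est}, $\hh'$ is therefore H\"older continuous with every exponent below $1$. The function $Z=W_t$ solves the linearization of \eqref{W}, with value $(\hh')^2/(\mu u_g^*(\hh))$ on the front. The $L^q$ estimates show that $Z_x=W_{xt}$ is H\"older continuous up to the front, so $\hh''$ exists and is H\"older continuous. Schauder estimates then show that $Z_t$ is continuous up to the front. Thus $\tu$ and $\hh$ are $C^2$, and since $\hh'>0$, so is $v$.

For (2), let $(u,h)$ be any almost periodic semi-wave, with profile $\hat v$. Choose $\tau_n\to-\infty$ with $g(\cdot+\tau_n)\to g$. Then $\hat v(-1,\tau_n)\to\hat v(-1,0)>0$ and $h^{-1}(\tau_n)\to-\infty$, so \eqref{N} holds. The solution in (3) is bounded and satisfies \eqref{N} by hypothesis. Proposition \ref{unique} applies in both cases.
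\end{proof}

The description of the speed given in \cite{L} follows as well.

\begin{corollary}
We have $\hh'(t)=c(\hh(t))$, where $c$ is almost periodic and $\inf c>0$. As $t-s\to+\infty$, the quotient $(\hh(t)-\hh(s))/(t-s)$ tends to the reciprocal of the mean value of $1/c$.
\end{corollary}

\begin{proof}
Put $c(\tau)=-\mu v_{g(\cdot+\tau)}'(0)\ge\e$. The limits above include first derivatives, so $f\mapsto v_f'(0)$ is continuous on $H(a)$, and $c$ and $1/c$ are almost periodic. It remains to note that $t-s=\int_{\hh(s)}^{\hh(t)}d\tau/c(\tau)$.
\end{proof}

\end{document}
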